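\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Ramsey numbers of graphs with few cycles versus cliques:\\ the exponents four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Gishboliner and Sudakov conjectured that $R(H,K_n)=O(n^k)$ for every connected graph $H$ with $e(H)-v(H)\le\binom{k+1}{2}-2$, and proved this for $k=3$. We prove the next two cases, $k=4$ and $k=5$. Neither the exponent nor the bound on $e(H)-v(H)$ can be improved. Using a recent colouring theorem, we also strengthen the conclusion in these cases to $O(n^k/\log^{k-1}n)$, which is the classical upper bound for $R(K_{k+1},K_n)$.
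\end{abstract}

\section{Introduction}
The Ramsey number $R(H,K_n)$ is the least $N$ such that every $N$-vertex graph contains a copy of $H$ or an independent set of size $n$. We are interested in its growth when $H$ is fixed. For cliques, Erd\H{o}s and Szekeres \cite{ES} proved that $R(K_{k+1},K_n)=O(n^k)$, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} saved a factor of $\log^{k-1}n$. The exponent is now known to be correct. Following the work of Mattheus and Verstraete \cite{MV} on $K_4$, Brada\v{c} \cite{Bradac} showed that $R(K_{k+1},K_n)=\Omega(n^k/\log^{2k-2}n)$ for all $k\ge2$.

Much less is known for other graphs $H$. It is natural to expect that a graph with fewer independent cycles than $K_{k+2}$ has exponent at most $k$. This is the content of the following conjecture.

\begin{conjecture}[Brada\v{c}, Gishboliner and Sudakov \cite{BGS}]\label{conj}
If $k\ge1$ and $H$ is a connected graph with $e(H)-v(H)\le\binom{k+1}{2}-2$, then $R(H,K_n)=O(n^k)$.
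\end{conjecture}

For $k=1$ the graph $H$ is a tree and the statement is classical. The case $k=2$ is due to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, and the case $k=3$ was settled in \cite{BGS}. That paper also shows that the exponent is at most the treewidth of $H$, and that the conjecture holds with $K_{n,n}$ in place of $K_n$. More recently, Dragani\'c and Sudakov \cite{DS} proved that $R(H,K_n)=O(n^{8\Delta(H)-2})$. This is optimal up to a constant factor in the exponent, whereas Conjecture~\ref{conj} allows no loss in the exponent. Our main result settles its first two open cases.

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph. If $e(H)-v(H)\le8$ then $R(H,K_n)=O(n^4)$, and if $e(H)-v(H)\le13$ then $R(H,K_n)=O(n^5)$.
\end{theorem}

By \cite{Bradac}, the graphs $K_5$ and $K_6$ show that the exponents cannot be lowered, and the graphs $K_6$ and $K_7$ show that $8$ and $13$ cannot be raised. Combining our proof with a recent theorem on colouring $K_r$-free graphs \cite{OpenAI}, we obtain more than was conjectured: all these graphs obey the Ajtai--Koml\'os--Szemer\'edi bound for $K_{k+1}$. Theorem~\ref{thm:main} does not depend on \cite{OpenAI}.

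\begin{theorem}\label{thm:log}
Let $k\in\{4,5\}$ and let $H$ be a connected graph with $e(H)-v(H)\le\binom{k+1}{2}-2$. Then $R(H,K_n)=O(n^k/\log^{k-1}n)$.
\end{theorem}

Both theorems follow from a sufficient condition which does not restrict $e(H)-v(H)$. For $K\subseteq V(H)$ and $u\notin K$, let $d_K(u)$ be the number of neighbours of $u$ in $K$, and define the \emph{need} of $u$ by
\[
\nu_K(u)=\max\{0,\;2d(u)-d_K(u)-(k+1)\}.
\]
A vertex outside $K$ is \emph{heavy} if its need is positive, and \emph{light} otherwise. Thus a vertex with $t$ neighbours in $K$ and $s$ neighbours outside $K$ is light exactly when $t+2s\le k+1$.

\begin{definition}\label{def:class}
A graph is \emph{$k$-basic} if it has a set of vertices $K$ such that
\begin{enumerate}[label=(\Roman*),nosep]
\item $|K|\le k-1$ and the heavy vertices induce a forest, or
\item $|K|\le k$ and the heavy vertices form an independent set.
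\end{enumerate}
Let $\cC_k$ be the smallest class of graphs which contains the $k$-basic graphs and is closed under taking subgraphs and under adding a new vertex whose neighbourhood is a clique of size at most $k$.
\end{definition}

\begin{theorem}\label{thm:embed}
If $k\in\{4,5\}$ and $H\in\cC_k$, then $R(H,K_n)=O(n^k)$. Using \cite{OpenAI}, this improves to $O(n^k/\log^{k-1}n)$.
\end{theorem}

\begin{theorem}\label{thm:structure}
If $k\in\{4,5\}$, then every connected graph $H$ with $e(H)-v(H)\le\binom{k+1}{2}-2$ belongs to $\cC_k$.
\end{theorem}

The proof of Theorem~\ref{thm:embed} builds on two earlier ideas. From \cite{BGS} we take the comparison of the numbers of cliques of consecutive sizes, and the cleaning of the family of $(k+1)$-cliques. From \cite{DS} we take the idea of embedding in rounds along an ordered clique, and of counting backwards the cliques for which this fails. To reach the exact exponent, we let the clique itself host part of $H$, we begin with a packing of forests in its common neighbourhood, and we give priority to vertices with more candidates, so that no round is lost in the count. Our arguments do not settle Conjecture~\ref{conj} for $k\ge6$.

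Section~\ref{sec:prelim} collects the counting lemmas. Theorems~\ref{thm:embed} and~\ref{thm:structure} are proved in Sections~\ref{sec:embed} and~\ref{sec:structure}, and together they imply Theorems~\ref{thm:main} and~\ref{thm:log}. We end with some open problems. In the host graph $G$, we write $N(X)$ for the common neighbourhood of $X$, with $N(\emptyset)=V(G)$. We write $\kappa_i(U)$ for the number of ordered $i$-cliques in $G[U]$, with $\kappa_0(U)=1$, and put $\kappa_i=\kappa_i(V(G))$. Tur\'an's theorem is used in the following form: if $\alpha(G)<n$, then every set $U$ spans at least $|U|^2/(2n)-|U|/2$ edges.

\section{Preliminary Lemmas}\label{sec:prelim}
For $1\le p\le8n$, call a graph $G$ \emph{$(n,p)$-dense} if $\alpha(G)<n$ and every set $U$ of at least $np/2$ vertices spans at least $2|U|^2/p$ edges.

\begin{lemma}\label{lem:dense}
Every graph $G$ with $\alpha(G)<n$ is $(n,8n)$-dense. If $G$ is also $K_r$-free and $n$ is large in terms of $r$, then $G$ is $(n,p)$-dense for some $p=O_r(n/\log n)$.
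\end{lemma}
\begin{proof}
The first part follows from Tur\'an's theorem. For the second we use the result of \cite{OpenAI} that, for fixed $r\ge4$, every $K_r$-free graph of sufficiently large maximum degree $\Delta$ has chromatic number $O_r(\Delta/\log\Delta)$. Let $|U|\ge n^{3/2}$ and let $D$ be the average degree of $G[U]$, so that $D\ge\sqrt n-1$. At least half of the vertices of $G[U]$ have degree at most $2D$. Colouring these gives $n>\alpha(G)=\Omega_r(|U|\log n/D)$. Hence $e(U)=\Omega_r(|U|^2\log n/n)$, and we can take $p$ to be a large multiple of $n/\log n$.
\end{proof}

The next lemma is a variant of \cite[Lemma 5.1]{BGS}.

\begin{lemma}\label{lem:ratio}
Let $G$ be $(n,p)$-dense and let $U\subseteq V(G)$ satisfy $|U|\ge np^{j-1}$. Then $\kappa_{i+1}(U)\ge|U|p^{-i}\kappa_i(U)$ for $0\le i<j$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial. Let $1\le i<j$ and $\rho=\kappa_i(U)/\kappa_{i-1}(U)$. By induction, $\rho\ge|U|p^{1-i}\ge np$. As $X$ ranges over the ordered $(i-1)$-cliques in $U$, the sets $U_X=N(X)\cap U$ have average size $\rho$ and total size $\kappa_i(U)$. Those with $|U_X|\ge\rho/2$ account for at least half of this total, and each of them satisfies $2e(U_X)\ge2\rho|U_X|/p$. Therefore $\kappa_{i+1}(U)=\sum_X2e(U_X)\ge\rho\,\kappa_i(U)/p$.
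\end{proof}

From now until the end of Section~\ref{sec:embed}, $k\ge2$ and $G$ is an $(n,p)$-dense graph on $N\ge Cnp^{k-1}$ vertices, where $C\ge8$ is a large constant. The following estimate is the reason for our definition of light vertices.

\begin{lemma}\label{lem:sum}
Let $s\ge2$ and $t\ge0$ satisfy $t+2s\le k+1$. Then $\sum_P|N(P)|^s\le16\kappa_k/C$, where the sum is over the ordered $t$-cliques $P$ of $G$.
\end{lemma}
\begin{proof}
Put $d=k-t$, so that $d\ge3$ and $d-s\ge(d-1)/2$. Put $\theta=N/p^t$, so that $\theta\ge Cnp^{d-1}\ge Cp^d/8$. Every $x\ge\theta$ satisfies
\[
x^dp^{-\binom d2}\ge x^s\,(x/p^d)^{(d-1)/2}\ge(C/8)\,x^s .
\]
If $|N(P)|\ge\theta$, then Lemma~\ref{lem:ratio} gives $\kappa_d(N(P))\ge|N(P)|^dp^{-\binom d2}\ge(C/8)|N(P)|^s$. As $\sum_P\kappa_d(N(P))=\kappa_k$, these cliques contribute at most $8\kappa_k/C$ to the sum. The others contribute at most $\kappa_t\theta^s$. This is also at most $8\kappa_k/C$, because Lemma~\ref{lem:ratio} gives $\kappa_k\ge\kappa_t\theta^dp^{-\binom d2}$.
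\end{proof}

Fix a constant $L$ and start with the family of all $(k+1)$-cliques of $G$. While some $k$-clique lies in at least one but fewer than $L$ members of the family, delete these members. Let $\cK$ be the family that remains. At most $L\kappa_k/k!$ cliques have been deleted. A \emph{face} is a subset of a member of $\cK$. By construction,
\begin{equation}\label{eq:extend}
\text{if $Z$ is a face and $|Z|\le k$, then $Z\cup\{y\}$ is a face for at least $L$ vertices $y\notin Z$.}
\end{equation}
For an ordered $(k-1)$-clique $Q$, let $G_Q$ be the graph on $N(Q)$ in which $uv$ is an edge if $Q\cup\{u,v\}\in\cK$.

\begin{lemma}\label{lem:trees}
Let $T$ be a tree with $a\ge2$ vertices, and let $C$ be large in terms of $a$, $k$ and $L$. Then one can choose a family of vertex-disjoint copies of $T$ in each $G_Q$ so that at least $\kappa_k/(2a)$ copies are chosen in total.
\end{lemma}
\begin{proof}
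Choose a maximal family for each $Q$, and let $W_Q\subseteq N(Q)$ be the set of uncovered vertices. Since $\sum_Q|N(Q)|=\kappa_k$, it is enough to show that $\sum_Q|W_Q|\le\kappa_k/2$. Suppose not. Lemma~\ref{lem:ratio} gives $\kappa_k\ge Cn\kappa_{k-1}$, so by Tur\'an's theorem and Cauchy--Schwarz,
\[
\sum_Qe(G[W_Q])\ge\frac{(\kappa_k/2)^2}{2n\kappa_{k-1}}-\frac{\kappa_k}2\ge\Big(\frac C8-\frac12\Big)\kappa_k .
\]
On the other hand, $G_Q[W_Q]$ has no copy of $T$, so it has at most $a|W_Q|$ edges. Any other edge of $G[W_Q]$ forms a deleted clique together with $Q$, and each deleted clique arises in at most $(k+1)!/2$ ways. So the sum is at most $(a+kL)\kappa_k$, a contradiction.
\end{proof}

Lastly, we record two facts about small graphs, for use in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:subcubic}
Let $\Gamma$ be a graph of maximum degree at most $3$.
\begin{enumerate}[label=(\alph*),nosep]
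\item If $v(\Gamma)\le6$, then some vertex meets all cycles of $\Gamma$, or $\Gamma$ contains two disjoint triangles or a subdivision of $K_4$.
\item If $v(\Gamma)\le7$, then some set of at most two vertices meets all cycles of $\Gamma$, or $\Gamma$ is the disjoint union of $K_4$ and $K_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $\Gamma$ has minimum degree at least $2$ and no two disjoint cycles. Then it is $2$-connected. If it is a cycle or a theta graph, one vertex meets all cycles. Otherwise it contains a theta graph with an additional ear. The ends of the ear lie in the interiors of different paths of the theta graph, since there are no two disjoint cycles. This is a subdivision of $K_4$.

(b) Add isolated vertices to make $v(\Gamma)=7$. By parity, some vertex $u$ has degree at most $2$. Let $x$ be a neighbour of $u$, or any other vertex if $u$ is isolated. If one vertex meets all cycles of $\Gamma-u-x$, we add $x$ to it and are done. Otherwise, by (a), $\Gamma$ contains a subdivision of $K_4$ on four or five vertices. At most one edge leaves it, and two of its branch vertices meet all of its cycles. The remaining vertices span a cycle only in the exceptional case.
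\end{proof}

\section{Proof of Theorem \ref{thm:embed}}\label{sec:embed}
We start with an outline. We map $K$ onto a random clique, and map a forest or an independent set containing the heavy vertices into its common neighbourhood. Let $b$ be a remaining vertex, with $t$ neighbours in $K$ and $s$ other neighbours. The images of the non-neighbours of $b$ in $K$ are adjacent to the images of its neighbours. So if $b$ has few possible images, then the images of its $t+s$ neighbours nearly determine the random clique. By Lemma~\ref{lem:sum}, they have too few possible values for this to be likely. Some extra care is required when the remaining vertices are adjacent to each other.

Call an injection $\varphi:V(H)\to V(G)$ \emph{good} if it maps every clique of $H$ to a face. A good injection is in particular an embedding of $H$.

\begin{proposition}\label{prop:good}
Let $k\in\{4,5\}$ and $H\in\cC_k$. If $L$ is large in terms of $H$, and $C$ is large in terms of $H$ and $L$, then there is a good injection $V(H)\to V(G)$.
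\end{proposition}

Theorem~\ref{thm:embed} follows by applying this to an $H$-free graph with no independent set of size $n$. The two parts of Lemma~\ref{lem:dense} give the two bounds.

\begin{proof}[Proof of Proposition \ref{prop:good}]
A good injection restricts to any subgraph. By \eqref{eq:extend}, it also extends to a new vertex joined to a clique of size at most $k$, if $L$ exceeds the number of vertices. So we may assume that $H$ is $k$-basic. By adding isolated vertices to $H$ and $K$, we may assume that $|K|=k-1$ in case (I) and $|K|=k$ in case (II). Let $L\ge2v(H)$. Implicit constants below depend only on $H$ and $L$.

Extend the set of heavy vertices to a maximal set $A\subseteq V(H)\setminus K$ which induces a forest in case (I), or is independent in case (II). Put $B=V(H)\setminus(K\cup A)$. For $b\in B$, let $N_K(b)$ be its set of neighbours in $K$, let $t(b)=|N_K(b)|$, and let $s(b)=d(b)-t(b)$. Then $t(b)+2s(b)\le k+1\le6$. By maximality, $b$ has at least two neighbours in $A$ in case (I), and at least one in case (II). In particular $H[B]$ has maximum degree at most $2$.

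Call $b\in B$ \emph{exposed} if it has neighbours both in $K$ and in $B$. For such a vertex $s(b)=2$ and $t(b)\le k-3$. So we are in case (II), and $b$ has exactly one neighbour in each of $A$ and $B$. A component of $H[B]$ thus contains at most two exposed vertices, and these have at most $2(k-3)<k$ neighbours in $K$. For each component of $H[B]$, fix an ordering $x_1,x_2,\dots$ of $K$ such that $x_1$ is adjacent to none of its exposed vertices.

\paragraph{Embedding $K$ and $A$.}
In case (I), extend $H[A]$ to a tree $T$ with at least two vertices and apply Lemma~\ref{lem:trees}. Pick one of the chosen copies of $T$ uniformly at random. If it lies in $G_Q$, map $K$ onto $Q$ and map $A$ according to the copy. In case (II), Lemma~\ref{lem:trees} with $T=K_2$ shows that there are at least $\kappa_k/4$ ordered faces of size $k$. Map $K$ onto a uniformly random one, and use \eqref{eq:extend} to map $A$ to distinct vertices, each of which extends it to a face. In both cases, for every $a\in A$ and all $Q$ and $y$,
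\begin{equation}\label{eq:spread}
\mathbb P\big[\varphi|_K=Q,\ \varphi(a)=y\big]=O(1/\kappa_k).
\end{equation}
In case (I) this holds because the chosen copies in $G_Q$ are disjoint.

Each embedded vertex $u\notin K$ will have an associated set $K(u)\subseteq K$, which contains its neighbours in $K$. For $a\in A$ we put $K(a)=K$. We maintain the following invariant, which holds at this point.
\begin{equation}\label{eq:invariant}
\varphi\Big(Z\cup\bigcap_{u\in Z}K(u)\Big)\text{ is a face for every clique $Z$ of embedded vertices outside $K$.}
\end{equation}
For $Z=\emptyset$ the intersection is $K$. If all vertices get embedded, then \eqref{eq:invariant} shows that $\varphi$ is good.

\paragraph{Embedding $B$.}
We treat the components of $H[B]$ one after another, each in rounds $i=1,\dots,|K|$ and with its own ordering of $K$. At the start of round $i$, let $b$ be an unembedded vertex of the component with $x_i\notin N_K(b)$, and put
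\[
K_i(b)=N_K(b)\cup\{x_j:j>i\}.
\]
A vertex $y$ of $G$ is a \emph{candidate} for $b$ if, for every clique $Z$ (possibly empty) of embedded neighbours of $b$ outside $K$, the vertex $y$ lies outside $\varphi(Z\cup K_i(b))$ and forms a face with it. Let $Y_i(b)$ be the set of candidates, and call $b$ \emph{active} if $|Y_i(b)|\ge L$.

Go through the active vertices in non-increasing order of $|Y_i(b)|$. Skip $b$ if one of its neighbours has already been embedded in this round. Otherwise map $b$ to a uniformly random unused vertex of $Y_i(b)$, and put $K(b)=K_i(b)$. This preserves \eqref{eq:invariant}. Given the past, any particular image is chosen with probability at most $2/|Y_i(b)|$.

If $s(b)=1$, then we are in case (II), $b$ has no neighbour in $B$, and $t(b)\le k-1$. By \eqref{eq:extend}, $b$ is active, and hence embedded, in the first round with $x_i\notin N_K(b)$. It therefore suffices to show that each $b\in B$ with $s(b)\ge2$ remains unembedded with probability $O(1/C)$.

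\begin{claim}\label{claim:candidate}
Suppose that $b$ is never embedded. Then $N_K(b)\subseteq K(u)$ for every embedded neighbour $u\notin K$ of $b$. Moreover, $\varphi(x_i)\in Y_i(b)$ whenever $x_i\notin N_K(b)$.
\end{claim}
\begin{proof}
The first statement is trivial unless $b$ is exposed and $u$ is its unique neighbour in $B$. In that case let $a$ be its neighbour in $A$. The image of $(K\setminus\{x_1\})\cup\{a\}$ is a face of size $k$, so $b$ is active in round $1$ by \eqref{eq:extend}. Since $b$ was skipped, $u$ was embedded in round $1$. Hence $K(u)\supseteq K\setminus\{x_1\}\supseteq N_K(b)$.

It follows that $K_i(b)\cup\{x_i\}\subseteq K(u)$ for every neighbour $u\notin K$ embedded before round $i$. The second statement now follows from \eqref{eq:invariant}.
\end{proof}

Fix $b$ with $s=s(b)\ge2$ and $t=t(b)$, and consider an outcome in which $b$ is never embedded. If $b$ is active in round $i$, then some neighbour $u_i$ with $|Y_i(u_i)|\ge|Y_i(b)|$ is embedded in that round. The \emph{pattern} of the outcome specifies which neighbours of $b$ are embedded in which rounds, the set $I$ of rounds in which $b$ is active, and the vertices $u_i$ for $i\in I$. There are $O(1)$ patterns, so fix one of them.

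The \emph{record} of the outcome lists the images of $K$ and of the embedded neighbours of $b$ outside $K$. The pattern and the record determine the sets $Y_i(b)$. Since $b$ has a neighbour in $A$, \eqref{eq:spread} shows that the pattern occurs together with a given record with probability at most
\begin{equation}\label{eq:record}
O(1/\kappa_k)\cdot\prod_{i\in I}\frac2{|Y_i(b)|}.
\end{equation}
We sum this over the possible records. First choose the ordered $t$-clique $P=\varphi(N_K(b))$ and the images of the embedded neighbours outside $K$. By Claim~\ref{claim:candidate} and \eqref{eq:invariant}, these images lie in $N(P)$. So by Lemma~\ref{lem:sum} there are at most $16\kappa_k/C$ choices.

Next choose $\varphi(x_i)$ for the vertices $x_i\notin N_K(b)$, in decreasing order of $i$. When we reach $i$, the set $Y_i(b)$ is already determined, and it contains $\varphi(x_i)$ by Claim~\ref{claim:candidate}. If $i\notin I$, there are fewer than $L$ choices. If $i\in I$, there are $|Y_i(b)|$ choices, which cancels the corresponding denominator in \eqref{eq:record}. The sum is therefore $O(1/\kappa_k)\cdot(16\kappa_k/C)\cdot L^k=O(1/C)$, as required.
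\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}
We first derive some properties of a minimal counterexample, and then treat $k=4$ and $k=5$ in turn. The result for $k=4$ is used for $k=5$.

\subsection{A minimal counterexample}
For a connected graph $H$ put $\mu(H)=e(H)-v(H)+1$. Recall that the treewidth of a graph is the maximum treewidth of its blocks, and that it is at most $2$ if and only if there is no subdivision of $K_4$. Deleting a vertex of degree at least $3$ from a block lowers $\mu$ by at least $2$ and the treewidth by at most $1$. By induction,
\begin{equation}\label{eq:tw}
\text{if $j\ge1$ and $\mu(H)\le2j$, then $H$ has treewidth at most $j+1$.}
\end{equation}
A graph of treewidth at most $k$ is contained in a graph which can be built from any one of its cliques by adding vertices joined to cliques of size at most $k$. So such graphs lie in $\cC_k$, and gluing one of them to a member of $\cC_k$ along a clique gives a member of $\cC_k$. Also, adding a universal vertex to a member of $\cC_4$ gives a member of $\cC_5$. Indeed, for a basic graph we put the new vertex into $K$, which leaves all needs unchanged, and the two closure operations commute with adding a universal vertex.

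Suppose that Theorem~\ref{thm:structure} fails for $k$. Choose a counterexample $H$ with as few vertices as possible, and subject to this with as many edges as possible. Then $v(H)\ge k+2$, so $H$ is not complete. Hence $e(H)-v(H)=\binom{k+1}2-2$, as otherwise we could add an edge. We call vertices of degree $3$ \emph{cubic}, and write $n_i$ for the number of vertices of degree $i$.

\begin{claim}\label{claim:reduced}
All degrees of $H$ lie between $3$ and $k$. No cubic vertex lies in a triangle, no vertex of degree $4$ lies in a $K_4$, and $H$ contains no $K_5$.
\end{claim}
\begin{proof}
If $H$ is not $2$-connected, then some end-block has $\mu$ at most $\mu(H)/2$, and so has treewidth at most $k$ by \eqref{eq:tw}. The rest of $H$ lies in $\cC_k$ by minimality, and hence so does $H$. Thus $H$ is $2$-connected.

Suppose that a vertex of degree $d\le k$ has fewer than $d$ non-edges in its neighbourhood. Deleting the vertex and adding these non-edges gives a smaller connected graph without increasing $e-v$. This graph lies in $\cC_k$, and hence so does $H$. So there is no such vertex, and the claim follows once we show that $\Delta(H)\le k$.

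Let $d(x)>k$. If $k=5$, then $H-x$ is connected and has $e-v\le8$. So $H-x\in\cC_4$ and $H\in\cC_5$, a contradiction. If $k=4$, then $\mu(H-x)\le5$, and $H-x$ has treewidth at least $4$. A graph of treewidth at least $4$ has one of $K_5$, $K_{2,2,2}$, the pentagonal prism and the Wagner graph $V_8$ as a minor \cite{APC,ST}. The first three have $\mu\ge6$, while $V_8$ is cubic and has $\mu=5$. Since $H-x$ has minimum degree at least $2$, it is a subdivision of $V_8$, and $d(x)=5$. Every subdivision vertex is adjacent to $x$.

Label $V_8$ by $\mathbb Z_8$, with $i$ adjacent to $i\pm1$ and $i+4$, and put $K=\{x,0,2\}$. The only cycle of $H-K$ passes through $3,4,5,6,7$. If some edge of $V_8$ is subdivided, rotate the labels so that it is $\{3,4\}$ or $\{3,7\}$. Otherwise, rotate them so that $3$ is not adjacent to $x$. Either way the cycle contains a cubic vertex with a neighbour in $K$, and such a vertex is light. So $H$ is $4$-basic, a contradiction.
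\end{proof}

Let $\Gamma_K$ be the subgraph induced by the heavy vertices with respect to $K$, and let $\nu(K)$ be the sum of their needs. Adding a heavy vertex $u$ to $K$ lowers $\nu(K)$ by the \emph{gain} $\nu_K(u)+d_{\Gamma_K}(u)$. Since $H$ is not $k$-basic, we have the following.
\begin{enumerate}[label=(H\arabic*)]
\item If $|K|\le k-1$, then $\Gamma_K$ contains a cycle.
\item If $|K|\le k$, then $\Gamma_K$ contains an edge.
\item If $|K|\le k-1$, then $\nu(K)\ge5$.
\end{enumerate}
For (H3), note that a vertex on a cycle of $\Gamma_K$ has gain at least $3$, and that by (H2) a total need of at least $2$ remains after adding it to $K$.

\subsection{The case $k=4$}
Here $n_3+2n_4=16$. A cubic vertex is light when it has a neighbour in $K$, and a vertex of degree $4$ is light when it has at least three.

\paragraph{Case 1: the vertices of degree $4$ are pairwise adjacent.}
Let $K$ be the set of these vertices, so that $|K|\le3$. No two of them have a common cubic neighbour. Hence $\Gamma_K$ is a triangle-free graph whose vertices have need $1$, and it has $4$, $6$, $10$ or $16$ vertices according as $|K|$ is $3$, $2$, $1$ or $0$.

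If $|K|=3$, this contradicts (H3). If $|K|=2$, adding a vertex on a cycle of $\Gamma_K$ contradicts (H3). If $|K|=1$ and some vertex has degree $3$ in $\Gamma_K$, add it to $K$; this leaves six heavy vertices, and we continue as for $|K|=2$. If there is no such vertex, then $\Gamma_K$ has at most two cycles, and adding a vertex from each contradicts (H1).

Finally, if $H$ is cubic, let $K$ consist instead of two vertices at distance at least $3$. Then $\nu(K)=8$. By (H3), $\Gamma_K$ has maximum degree at most $2$, so by (H1) it consists of two $4$-cycles. Adding a vertex from each to $K$ contradicts (H2).

\paragraph{Case 2: there are non-adjacent vertices $x,y$ of degree $4$.}
The graph $X=H-x-y$ has $e(X)-v(X)=2$. Suppose that a component $U$ of $X$ has treewidth at most $2$. At least $3|U|/2$ edges of $H$ meet $U$, so $H-U+xy\in\cC_4$ by minimality. Gluing $U$ back along $xy$ shows that $H\in\cC_4$, a contradiction. So every component of $X$ contains a subdivision of $K_4$. It follows that $X$ consists of one such subdivision $S$ together with pendant trees, each joined to $S$ by a single edge.

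For a branch vertex $u$ of $S$, the graph $X-u$ has exactly one cycle. By (H1), all its vertices are heavy for $K=\{x,y,u\}$. Hence no cubic vertex of $S$ is adjacent to $x$ or $y$, and no cubic branch vertex is adjacent to another branch vertex.

Every leaf of $X$ is cubic and adjacent to both $x$ and $y$, so its neighbour in $X$ is adjacent to neither. Thus a pendant tree is either a single leaf, which sends two edges to $\{x,y\}$, or it sends at least four such edges. If it sends exactly four, it is a vertex with two leaves.

Charge each of the eight edges at $x$ and $y$ to the vertex of $S$ at which it ends, or from which its pendant tree hangs. Each subdivision vertex receives at least two edges, and each branch vertex of degree $4$ receives at least one. One cubic branch vertex would force three subdivision vertices and a total charge of at least $9$. Two or more would force five subdivision vertices. So all four branch vertices have degree $4$, and there are at most two subdivision vertices. There is at least one, by Claim~\ref{claim:reduced}.

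Suppose that there are two. Then every branch vertex is adjacent to $x$ or $y$, and every subdivision vertex either is adjacent to both, or is cubic and carries a single leaf. Choose branch vertices $u,u'$ as follows. If the subdivided edges of $K_4$ coincide or are disjoint, take the ends of one of them. If they are $wu$ and $wu'$, take $u$ and $u'$. In each case at most one vertex of $S-u-u'$ has more than one neighbour in $S-u-u'$, and all other vertices of $H$ outside $K=\{x,y,u,u'\}$ are light. This contradicts (H2).

So there is just one subdivision vertex $z$. Let $u,u'$ be its neighbours in $S$, and let $w,w'$ be the other branch vertices. Now $z$ receives at most four edges, and any pendant tree at a branch vertex is a single leaf. If both $w$ and $w'$ carry a leaf, then $u$ and $u'$ do not, and $z$ receives exactly two edges. Then only $z$ can be heavy for $K=\{x,y,w,w'\}$, contradicting (H2). Otherwise take $K=\{x,y,u,u'\}$. At least one of $w,w'$ is light, and so are all leaves. If $z$ carries two pendant trees, both are single leaves. If it carries at most one, then $z$ is light and the tree contains at most one heavy vertex. Again $\Gamma_K$ has no edge, contradicting (H2). This proves Theorem~\ref{thm:structure} for $k=4$.

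\subsection{The case $k=5$}
Call vertices of degree $4$ \emph{small} and vertices of degree $5$ \emph{big}. Let $Z$ be the set of all small and big vertices, and put $h=|Z|$. Cubic vertices are always light. A small vertex starts with need $2$, and a big one with need $4$. From $n_3+2n_4+3n_5=26$ we get
\begin{equation}\label{eq:budget}
n_3+n_5=26-2h,\qquad\nu(\emptyset)=26+n_5-n_3 .
\end{equation}
A light vertex of $Z$ has at most two neighbours outside $K$. A heavy vertex $u$ has $\nu_K(u)+2$ neighbours outside $K$ if it is small, and $\nu_K(u)+1$ if it is big. So, if $\lambda(u)$ denotes its number of light neighbours, its gain is
\begin{equation}\label{eq:gain}
2\nu_K(u)+2-\lambda(u)\quad\text{if $u$ is small},\qquad2\nu_K(u)+1-\lambda(u)\quad\text{if $u$ is big}.
\end{equation}
We show that a few vertices cannot lower the total need by much, and then find vertices which do.

\begin{claim}\label{claim:need}
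Let $K\subseteq Z$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $|K|=3$, then $\nu(K)\ge9$.
\item If $|K|=2$, then $\nu(K)\ge13$.
\item If $|K|=2$ and $h=9$, then $\nu(K)\ge15$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Suppose that $\nu(K)\le8$. By (H3) all gains are at most $3$. So every cycle of $\Gamma_K$ is a component whose vertices have need $1$. By (H1) there are at least two cycles, and hence exactly two. Adding a vertex from each to $K$ lowers the total need by $6$, and must leave a heavy edge by (H2). So $\Gamma_K$ has exactly eight vertices, and both cycles have length $3$ or $5$. In particular, exactly $h-11$ vertices of $Z\setminus K$ are light.

No light vertex has neighbours on both cycles, since adding it to $K$ would contradict (H1). Every small vertex on a cycle has a light neighbour. A cubic vertex has at most one neighbour on a triangle, and at most two on a $5$-cycle. So, for each of the two cycles, the following three numbers sum to at least $3$: the number of its big vertices, the number of edges from it to light vertices of $Z$, and the number of cubic vertices adjacent to it. This gives $n_5+2(h-11)+n_3\ge6$, contradicting \eqref{eq:budget}.

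(b) Suppose that $\nu(K)\le12$. By (a) all gains are at most $3$, so again the cycles of $\Gamma_K$ are components whose vertices have need $1$. By (H1) there are at least three of them, and hence exactly three, as $h\le13$. By (H2), $\Gamma_K$ has at least $9+2$ vertices. So $h=13$, all vertices are small, and none is light. But a small vertex on one of the cycles has a light neighbour.

(c) Suppose that $\nu(K)\le14$. By (a) all gains are at most $5$. A vertex with four heavy neighbours would have need at least $2$, so $\Gamma_K$ has maximum degree at most $3$. The vertices of a $K_4$ in $\Gamma_K$ would be big and have need at most $2$. They would then be adjacent to both vertices of $K$, giving a $K_5$. Since $\Gamma_K$ has at most seven vertices, Lemma~\ref{lem:subcubic}(b) now contradicts (H1).
\end{proof}

The extremal choice in the next proof is the one used by Favaron \cite{Favaron} to find $k$-dominating sets of small maximum degree.

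\begin{claim}\label{claim:small}
We have $h\ge9$. If $h=10$, the big vertices span a cycle. If $h=9$, they span two disjoint triangles or a subdivision of $K_4$.
\end{claim}
\begin{proof}
Choose $S\subseteq Z$ maximising $\sum_{u\in S}(\nu_\emptyset(u)-\frac12)-e(S)$. Every $u\in Z\setminus S$ has at least $\nu_\emptyset(u)$ neighbours in $S$, so $\Gamma_S$ is empty and $|S|\ge6$ by (H2). Every $u\in S$ has fewer than $\nu_\emptyset(u)$ neighbours in $S$. So $H[S]$ has maximum degree at most $3$, and its cycles consist of big vertices.

Take $S'\subseteq S$ of size $6$, and let $F$ be a smallest set meeting all cycles of $H[S']$. Applying (H1) to $(Z\setminus S')\cup F$ gives $h-6+|F|\ge5$. The claim follows from Lemma~\ref{lem:subcubic}.
\end{proof}

Let $x,y$ be big vertices which together send $c$ edges to cubic vertices. By \eqref{eq:budget},
\begin{equation}\label{eq:pair}
\nu(\{x,y\})=\begin{cases}34-2h-(2n_3-c)&\text{if $x,y$ are not adjacent,}\\10+n_5-n_3+c&\text{if $x,y$ are adjacent.}\end{cases}
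\end{equation}
We have $c\le2n_3$, and $c\le n_3$ in the adjacent case. Whenever $K$ is a pair of vertices of $Z$, we write $\ell$ for the number of light vertices in $Z\setminus K$. These are the small vertices adjacent to both members of $K$.

\paragraph{Case 1: $h\ge10$ and two big vertices are not adjacent.}
Let $K$ be such a pair and put $\tau=2n_3-c$. By \eqref{eq:pair} and Claim~\ref{claim:need}(b), we have $h=10$, $\tau\in\{0,1\}$ and $\nu(K)=14-\tau$. The graph $\Gamma_K$ has $4-n_3$ big vertices and $4+n_3-\ell$ small ones. Let $\alpha$ be the number of small vertices with need $2$, and let $\beta$ be the sum of $\nu_K(u)-2$ over the big vertices. Then
\[
\alpha+\beta=14-\tau-2(4-n_3)-(4+n_3-\ell)=2-\tau+n_3+\ell .
\]
By Claim~\ref{claim:need}(a) all gains are at most $5-\tau$. Counting the edges between heavy and light vertices, \eqref{eq:gain} gives
\[
(1+\tau)\alpha+2\beta\le\sum_u\lambda(u)\le2\ell+3n_3-c=2\ell+n_3+\tau .
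\]
For $\tau=1$ the left side equals $2+2n_3+2\ell$, which is too large. For $\tau=0$ we get $\beta\le\ell-2$, and so $\ell\ge2$ and $\alpha\ge4+n_3$. This exceeds the number of small heavy vertices.

\paragraph{Case 2: $h\ge10$, $n_5\ge2$, and the big vertices are pairwise adjacent.}
Then $n_5\le4$, and at most $n_3$ edges join big vertices to cubic ones. Let $K$ consist of the two big vertices with the fewest cubic neighbours, so that $c\le\max\{0,n_3-n_5+2\}$. If $n_3\ge n_5-2$, then \eqref{eq:pair} gives $\nu(K)\le12$, contradicting Claim~\ref{claim:need}(b).

As $n_3+n_5$ is even, the only other possibility is $n_3=0$ and $n_5=4$. Then $\nu(K)=14$, there are seven small vertices, and $K$ sends four edges to them. So $\ell\le2$, and $3+\ell$ small vertices have no neighbour in $K$. Since $3+\ell>2\ell$, one of them has no light neighbour. Its gain is $6$, contradicting Claim~\ref{claim:need}(a).

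\paragraph{Case 3: $h\ge10$ and $n_5\le1$.}
By Claim~\ref{claim:small}, $h\ge11$. Suppose first that $H$ is $4$-regular, so that $h=13$. Fix a vertex $x$. At most $12$ edges join its neighbours to its $8$ non-neighbours, so some non-neighbour $y$ has at most one common neighbour with $x$. For $K=\{x,y\}$ we have $\nu(K)=14$ and $\ell\le1$, and $3+\ell$ vertices outside $K$ have no neighbour in $K$. We finish as in Case~2.

Otherwise $(n_3,n_5)$ is one of $(2,0)$, $(4,0)$, $(1,1)$ and $(3,1)$. Let $x$ be the big vertex if there is one, and otherwise a small vertex with the fewest cubic neighbours. Let $c$ be its number of cubic neighbours. There are $h-5-n_5+c$ other small vertices not adjacent to $x$. One of them, $y$, has $c'\le(3n_3-c)/(h-5-n_5+c)$ cubic neighbours. In the four cases we have, respectively, $c\le0,1,1,3$, and the bound on $c'$ gives $c+c'\le0,2,1,3$. Thus $c+c'\le n_3+2n_5-2$ in each case, and
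\[
\nu(\{x,y\})=\nu(\emptyset)-(6+3n_5-c)-(6-c')=14-2n_5-n_3+c+c'\le12 .
\]
This contradicts Claim~\ref{claim:need}(b).

\paragraph{Case 4: $h=9$.}
Here $n_3+n_5=8$, and $n_5\ge4$ by Claim~\ref{claim:small}. By \eqref{eq:pair} and Claim~\ref{claim:need}(c),
\begin{equation}\label{eq:nine}
c\ge2n_3-3\text{ for adjacent big vertices},\qquad c\ge2n_3-1\text{ for non-adjacent ones}.
\end{equation}
If $n_3=4$, then any two adjacent big vertices violate \eqref{eq:nine}. If $n_3=3$, then the five big vertices span a subdivision of $K_4$, and hence a triangle. This triangle sends at most three edges to cubic vertices, so two of its vertices violate \eqref{eq:nine}. If $n_3=2$, then by \eqref{eq:nine} at most one of the six big vertices has no cubic neighbour. So five of them have at most one cubic neighbour each. By \eqref{eq:nine} these five form a $K_5$, which is impossible.

So $n_3\le1$. There is a non-adjacent pair $K$ of big vertices with $c=2n_3$. For $n_3=0$ any non-adjacent pair will do. For $n_3=1$ the cubic vertex has two big neighbours, since otherwise six big vertices avoid it and a non-adjacent pair of them violates \eqref{eq:nine}. Now $\nu(K)=16$, and $\Gamma_K$ has $7-\ell$ vertices. So the sum of $\nu_K(u)-2$ over its big vertices is at least $2+2\ell$. If all gains were at most $6$, then \eqref{eq:gain} would give $\lambda(u)\ge\nu_K(u)-2$ for each of them. This is impossible, as at most $2\ell+n_3$ edges join light vertices to heavy ones.

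Add a vertex of gain at least $7$ to $K$, and call the new set $K'$. By Claim~\ref{claim:need}(a), $\nu(K')=9$, and by (H3) all gains with respect to $K'$ are at most $4$. So $\Gamma_{K'}$ has maximum degree at most $3$, and its vertices of degree $3$ have need $1$ and are small. Since $n_4\le2$, it contains no subdivision of $K_4$. By (H1) and Lemma~\ref{lem:subcubic}(a), it contains two disjoint triangles, which cover $Z\setminus K'$. Their vertices have need at most $2$, so exactly three have need $2$, and two of these lie in the same triangle. By \eqref{eq:gain} both have a light neighbour, which can only be the unique cubic vertex. This vertex then lies in a triangle, contradicting Claim~\ref{claim:reduced}. The proof of Theorem~\ref{thm:structure} is complete. \qed

\section{Concluding remarks and open problems}
\begin{itemize}
\item Conjecture~\ref{conj} remains open for every $k\ge6$. The lemmas in Section~\ref{sec:prelim} hold for all $k\ge2$. In Section~\ref{sec:embed}, the assumption $k\le5$ is used only to ensure that when a vertex of $B$ is embedded before its neighbour $b$, its image is adjacent to the image of $N_K(b)$.

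\item It would be very interesting to prove Theorem~\ref{thm:embed} for all $k$, even when there are no heavy vertices. This would give $R(H,K_n)=O(n^k)$ for every graph with fewer than $\binom{k+2}2$ edges. Indeed, choose $S\subseteq V(H)$ maximising $\sum_{u\in S}(2d(u)-k-\frac32)-e(S)$. Then all vertices outside $S$ are light, and every $u\in S$ has $2d(u)-d_S(u)\ge k+2$. Summing over $S$ gives $(k+2)|S|\le2e(H)$, so $|S|\le k$.

\item Does $R(H,K_n)=O(n^{\Delta(H)})$ hold for every graph $H$? The analogous bound for $K_{n,n}$ is proved in \cite{BGS}, and the argument given there shows that a positive answer would imply Conjecture~\ref{conj}. We do not know the answer even for $\Delta(H)=3$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.
\bibitem{APC} S. Arnborg, A. Proskurowski and D. G. Corneil, Forbidden minors characterization of partial 3-trees, \emph{Discrete Math.} 80 (1990), 1--19.
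\bibitem{Bradac} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793 (2026).
\bibitem{BGS} D. Brada\v{c}, L. Gishboliner and B. Sudakov, On Ramsey size-linear graphs and related questions, arXiv:2202.10388 (2022).
\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430 (2026).
\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, Ramsey size linear graphs, \emph{Combin. Probab. Comput.} 2 (1993), 389--399.
\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.
\bibitem{Favaron} O. Favaron, On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence, \emph{J. Combin. Theory Ser. B} 39 (1985), 101--102.
\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.
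\bibitem{OpenAI} OpenAI, Correspondence coloring graphs with a forbidden clique, preprint (2026), \texttt{github.com/openai/math}.
\bibitem{ST} A. Satyanarayana and L. Tung, A characterization of partial 3-trees, \emph{Networks} 20 (1990), 299--322.
\end{thebibliography}

\end{document}
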